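\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[left=2cm,right=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\eeta}{\widehat{\eta}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Ind}[1]{\mathbf{1}_{#1}}

\title[Exponential inequalities for multiple Poisson integrals]{A short proof of the exponential inequalities for multiple Poisson--Wiener integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the moment and tail inequalities of Adamczak and Kutek for multiple Poisson integrals, in their full generality. It requires neither the known inequalities for $U$-statistics and empirical processes nor Lata{\l}a's theorem on Gaussian chaoses, and it involves no discretization of space or time. The main step combines the Laplace functional of the Poisson process with a Gaussian shift. The argument also gives a moment bound for unbounded kernels. We include the deduction of the Law of the Iterated Logarithm.
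\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and informal description of main results}

Every square integrable functional of a Poisson process is an orthogonal sum of multiple Wiener--It\^o integrals. For Poisson $U$-statistics, such as subgraph counts in random geometric graphs, the sum is finite, so their concentration can be read off from the tails of these integrals. Let $I_t^{(d)}(g)$ be the $d$-fold integral of a symmetric kernel $g$ with respect to a Poisson process of intensity $t\lambda$. Adamczak and Kutek \cite{AK} proved an estimate of the form
\[
\p\Big(\sup_{t\le T}|I_t^{(d)}(g)|\ge u\Big)\le 2\exp\Big(-c_d\min_{1\le \ell\le 2d}\Big(\frac{u}{A_\ell(T)}\Big)^{2/\ell}\Big),
\]
in which the $A_\ell(T)$ are built from injective tensor norms of $g$, indexed by partitions of its arguments. For $d=1$ this is Bernstein's inequality. As $T\to\infty$ it yields the upper half of Lata{\l}a's two-sided estimate for Gaussian chaoses \cite{Lat}. Our aim is to prove it from first principles.

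Here is the idea. Colouring the points at random replaces the multiple integral by an iterated integral with respect to $d$ independent processes, which can be integrated out one at a time. The problem is then to bound the partition norms of a \emph{single} Poisson integral with values in a space of kernels. Such a norm is the supremum of a random multilinear form. We perturb the argument of the form by a Gaussian vector, which allows us to bound the supremum by one Gaussian average.

There is one obstacle. The perturbation turns the integrand into a Gaussian polynomial $U$, the Poisson Laplace functional involves $e^U$, and $\E e^U$ may be infinite. We therefore replace $U$ by $\psi(U)$, where
\[
\psi(u)=u+u^2-u^4.
\]
The function $e^\psi$ is bounded above by a quadratic polynomial, so only the second moment of $U$ enters the estimate, and this moment is controlled by the partition norms. The replacement costs nothing: if $\E U^2$ is small, then $\E U^4\le \E U^2$, and hence $\E\psi(U)\ge \E U$.

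\subsection*{Connections with previous results}

Inequalities of this kind were obtained by Gin\'e, Lata{\l}a and Zinn \cite{GLZ} for $U$-statistics of order two, and by Houdr\'e and Reynaud-Bouret \cite{HRB} for double Poisson integrals on the line. Adamczak \cite{Ad} treated $U$-statistics of all orders, using Lata{\l}a's bound on norms of Gaussian tensors and Talagrand's inequality for empirical processes. The proof in \cite{AK} takes the result of \cite{Ad} as its input. It transfers it to the Poisson space through a reduction to non-atomic intensities, an approximation by step functions with control of all the norms, the decoupling theorem of \cite{dlPMS}, and limiting arguments in space and in time. None of these ingredients is used below.

Lata{\l}a's bound was originally proved by chaining (see also \cite{Leh}). Aden-Ali \cite{AA} found an elementary PAC-Bayesian proof, which applies to tensor sums with subgaussian coefficients. This is the work closest to ours: the Gaussian shift and the expansion of the second moment in Lemma \ref{le:key} are taken from it. Meller \cite{Me} has recently used the same method for chaoses in symmetric variables satisfying $\|X\|_{2p}\le K\|X\|_p$, with constants depending on $K$. Poisson variables are not subgaussian, and their moment ratios blow up as the mean tends to zero, so these results do not cover our setting. One can substitute \cite{AA} for \cite{Lat} in the chain of arguments described above, but this leaves the other steps of \cite{Ad} and \cite{AK} in place.

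Passing summands through a nonlinear function before taking exponential moments is an idea from robust statistics, due to Catoni \cite{Ca}. It has been combined with Gaussian perturbations in, e.g., \cite{CG,Zh}. Integrating out one variable at a time is the scheme of \cite{GLZ,Lat,Ad}, and the colouring is a form of the classical decoupling by random selectors (cf.\ \cite{BT}). Our contribution is Lemma \ref{le:key}, in which the choice of $\psi$ makes the shift argument work directly for Poisson integrals, with no error term. For the Law of the Iterated Logarithm we keep the truncation and approximation scheme of \cite{AK}, which builds on \cite{AG,AL}, and we claim no new idea there.

\subsection*{Organization of the article}

Section \ref{sec:main} contains the notation and the statements. After two elementary lemmas in Section \ref{sec:prelim}, we prove the estimate for a single integral in Section \ref{sec:single} and iterate it in Section \ref{sec:iteration}, which completes the proof of the inequalities. Section \ref{sec:LIL} concerns only the Law of the Iterated Logarithm.

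\section{Main results}\label{sec:main}

\subsection{Notation and setting}

The setting is that of \cite{AK}; for background see \cite{LP}. Let $\lambda$ be a $\sigma$-finite measure, possibly with atoms, on a countably generated measurable space $(\XX,\mathcal X)$. Let $\eeta$ be a Poisson process on $\XX\times[0,\infty)$ with intensity $\lambda\otimes dt$, and put $\eta_t=\eeta(\,\cdot\times[0,t])$. Only distributions matter, so we assume that all Poisson processes are sums of Dirac masses at random points. We write $[d]=\{1,\ldots,d\}$ and $x_J=(x_j)_{j\in J}$. Positive constants $C_d,c_d$ depend only on the subscript and may change from line to line.

If $\eta_t=\sum_i\delta_{X_i}$, let $\eta_t^{(k)}=\sum\delta_{(X_{i_1},\ldots,X_{i_k})}$, the sum being over pairwise distinct indices. For $d\ge1$ and $g\in L_1(\XX^d)\cap L_2(\XX^d)$ the multiple integral is
\begin{equation}\label{eq:def}
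I_t^{(d)}(g)=\sum_{J\subseteq[d]}(-t)^{d-|J|}\iint g(x)\,d\eta_t^{(|J|)}(x_J)\,d\lambda^{\otimes(d-|J|)}(x_{J^c}).
\end{equation}
It depends only on the symmetrization $g^{sym}$ of $g$ and satisfies $\E I_t^{(d)}(g)^2=d!\,t^d\|g^{sym}\|_2^2$, so it extends by continuity to $L_2(\XX^d)$. The subspace of symmetric kernels is denoted by $L_2^s(\XX^d)$.

The process $(I_t^{(d)}(g))_{t\ge0}$ is a martingale. Indeed, its increment over $(s,t]$ is a multiple integral with respect to $\eeta$ whose kernel vanishes on $(\XX\times[0,s])^d$, so it is orthogonal to every chaos of the restriction of $\eeta$ to $\XX\times[0,s]$. This martingale is continuous in $L_2$, and we work with its c\`adl\`ag version.

\subsection{Moment and exponential inequalities}

Let $\PP_I$ be the set of partitions of $I\subseteq[d]$ into nonempty blocks. For $g\in L_2(\XX^d)$ and $\JJ=\{J_1,\ldots,J_m\}\in\PP_I$ put
\[
\|g\|_\JJ=\sup\Big\{\Big|\int_{\XX^I}g(x)\prod_{j=1}^m\varphi_j(x_{J_j})\,d\lambda^{\otimes|I|}(x_I)\Big|\colon\ \|\varphi_j\|_{L_2(\XX^{J_j})}\le1\Big\}.
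\]
This is a function of $x_{I^c}$. Like all the suprema below, it is measurable because the $L_2$ spaces involved are separable. Its norm in $L_p(\XX^{I^c})$ is denoted by $\|\|g\|_\JJ\|_p$; for $I=[d]$ this is just the number $\|g\|_\JJ$. The set $\PP_\emptyset$ consists of the empty partition, and $\|g\|_\emptyset=|g|$.

The main theorem is the following.

\begin{theorem}[Adamczak--Kutek]\label{thm:main}
Let $g\in L_2^s(\XX^d)$ and $T>0$.

\noindent(i) For every $p\ge2$,
\[
\Big\|\sup_{t\le T}|I_t^{(d)}(g)|\Big\|_p\le C_d\sum_{k=0}^d\sum_{\JJ\in\PP_{\{k+1,\ldots,d\}}}p^{k+|\JJ|/2}\,T^{(d-k)/2}\big\|\|g\|_\JJ\big\|_\infty.
\]
(ii) For every $u>0$,
\[
\p\Big(\sup_{t\le T}|I_t^{(d)}(g)|\ge u\Big)\le2\exp\Big(-c_d\min_{0\le k\le d}\ \min_{\JJ\in\PP_{\{k+1,\ldots,d\}}}\Big(\frac{u}{T^{(d-k)/2}\|\|g\|_\JJ\|_\infty}\Big)^{\frac2{2k+|\JJ|}}\Big).
\]
\end{theorem}

We obtain it from a variant with $L_p$ norms in place of $L_\infty$ norms. This variant is better suited to induction, and it remains informative for unbounded kernels.

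\begin{theorem}\label{thm:Lp}
For $g\in L_2^s(\XX^d)$, $T>0$ and $p\ge2$,
\begin{equation}\label{eq:Lp}
\Big\|\sup_{t\le T}|I_t^{(d)}(g)|\Big\|_p\le C_d\sum_{k=0}^d\sum_{\JJ\in\PP_{\{k+1,\ldots,d\}}}p^{k+|\JJ|/2}\,T^{(d-k)/2+k/p}\big\|\|g\|_\JJ\big\|_p.
\end{equation}
\end{theorem}

\subsection{Law of the iterated logarithm}

Put $a_t=\sqrt{2t\log\log t}$ and
\[
\Phi_g(\varphi)=\int_{\XX^d}g\,\varphi^{\otimes d}\,d\lambda^{\otimes d},\qquad \mathcal K_g=\{\Phi_g(\varphi)\colon\ \varphi\in L_2(\XX),\ \|\varphi\|_2\le1\}.
\]

\begin{theorem}[Adamczak--Kutek]\label{thm:LIL}
Let $g\in L_2^s(\XX^d)$. Almost surely,
\begin{equation}\label{eq:bLIL}
\limsup_{t\to\infty}a_t^{-d}|I_t^{(d)}(g)|\le C_d\|g\|_2,
\end{equation}
and the set of limit points of $a_t^{-d}I_t^{(d)}(g)$ as $t\to\infty$ is $\mathcal K_g$.
\end{theorem}

\section{Proofs of main results}

\subsection{Preliminaries}\label{sec:prelim}

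We use three basic facts about a Poisson process $\xi$ with finite intensity $\mu$ (see \cite[Chapters 3--5]{LP}). The first two are the formula for the Laplace functional and the Mecke equation: for bounded $v$ and nonnegative $w$,
\begin{equation}\label{eq:facts}
\E e^{\int v\,d\xi}=\exp\int(e^v-1)\,d\mu,\qquad \E\int w(z,\xi)\,d\xi(z)=\int\E w(z,\xi+\delta_z)\,d\mu(z).
\end{equation}
The third is that if the points of $\xi$ receive independent uniform colours from $[d]$, then the colour classes are independent Poisson processes with intensity $\mu/d$.

We will mostly deal with finite $\lambda$ and bounded kernels. To reach this case, choose sets $E_r\uparrow\XX$ of finite measure, and for $g\in L_2(\XX^d)$ put $g^{[r]}=g\Ind{E_r^d}\ind{|g|\le r}$. The integral and the norms of $g^{[r]}$ do not change if $\XX$ is replaced by $E_r$. Since $I_T^{(d)}(g^{[r]})\to I_T^{(d)}(g)$ in $L_2$, Fatou's lemma gives
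\begin{equation}\label{eq:Fatou}
\|I_T^{(d)}(g)\|_q\le\liminf_{r\to\infty}\|I_T^{(d)}(g^{[r]})\|_q,\qquad q\ge1.
\end{equation}

\begin{lemma}\label{le:colour}
Let $\lambda$ be finite, and let $\xi_1,\ldots,\xi_d$ be independent Poisson processes with intensity $\mu=T\lambda/d$. For bounded measurable $g\colon\XX^d\to\R$ put
\[
Z(g)=\int_{\XX^d}g(x)\,d(\xi_1-\mu)(x_1)\cdots d(\xi_d-\mu)(x_d).
\]
Then $\|I_T^{(d)}(g)\|_q\le d^d\|Z(g)\|_q$ for all $q\ge1$.
\end{lemma}

\begin{proof}
Realize the $\xi_j$ as the colour classes of $\eta_T=\sum_i\delta_{X_i}$, and let $\E'$ denote the average over the colours. Fix $J\subseteq[d]$ and indices $(i_j)_{j\in J}$. The probability that the point with index $i_j$ has colour $j$ for every $j\in J$ is $d^{-|J|}$ if the indices are distinct, and zero otherwise. Hence $\E'\bigotimes_{j\in J}\xi_j=d^{-|J|}\eta_T^{(|J|)}$. Expanding the product in $Z(g)$ and comparing with \eqref{eq:def}, we get $\E'Z(g)=d^{-d}I_T^{(d)}(g)$. Now apply Jensen's inequality.
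\end{proof}

The next lemma is a well-known special case of hypercontractivity.

\begin{lemma}\label{le:four}
Let $U$ be a real function of independent standard Gaussian vectors $G_1,\ldots,G_m$ which is affine in each of them separately. Then $\E U^4\le3^m(\E U^2)^2$.
\end{lemma}

\begin{proof}
For $m=0$ there is nothing to prove. Let $\E_m$ denote integration in $G_m$, and $\E_{<m}$ integration in the other vectors. A Gaussian variable with mean $a$ and variance $b^2$ has fourth moment $a^4+6a^2b^2+3b^4\le3(a^2+b^2)^2$. This fact, Minkowski's inequality and induction give
\[
\E U^4\le3\,\E_{<m}(\E_mU^2)^2\le3\big(\E_m(\E_{<m}U^4)^{1/2}\big)^2\le3^m(\E U^2)^2.\qedhere
\]
\end{proof}

\subsection{Inequalities for a single integral}\label{sec:single}

Fix $p\ge2$ and a Poisson process $\xi$ on $\XX$ with finite intensity $\mu$. In this subsection $L_2$ norms of kernels refer to powers of $\mu$. For a bounded measurable function $h$ of variables $(x_i)_{i\in I}$ we collect all the partition norms into one seminorm,
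\[
N(h)=\max_{\{J_1,\ldots,J_m\}\in\PP_I}\sup\Big\{\Big|\int h(x)\prod_{j=1}^m\varphi_j(x_{J_j})\,d\mu^{\otimes|I|}(x)\Big|\colon\ \|\varphi_j\|_2\le\sqrt p\Big\},
\]
so that $N(h)=|h|$ if $I=\emptyset$. For $n\ge0$ and bounded measurable $f\colon\XX\times\XX^n\to\R$ we write
\[
f_z=f(z,\cdot),\qquad Sf=\int_\XX f_z\,d(\xi-\mu)(z).
\]
Thus $f_z$ and $Sf$ are functions of $n$ variables, while $N(f)$ involves partitions of all $n+1$ variables.

\begin{lemma}\label{le:key}
Let $\delta=3^{-n}$. If $N(f)\le\delta p$ and $N(f_z)\le\delta$ for all $z$, then $\E e^{N(Sf)}\le C_n^p$.
\end{lemma}

\begin{proof}
Let $\psi(u)=u+u^2-u^4$. The function $e^\psi$ has a bounded second derivative, so by Taylor's formula there is an absolute constant $\kappa>0$ such that
\begin{equation}\label{eq:psi}
e^{\psi(u)}\le1+u+\kappa u^2,\qquad u\in\R.
\end{equation}
Fix a partition $\{J_1,\ldots,J_m\}$ of $[n]$ and finite-dimensional subspaces $H_j\subseteq L_2(\XX^{J_j})$. For $\varphi$ in the Euclidean space $H=H_1\oplus\cdots\oplus H_m$ put
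\[
F_z(\varphi)=\int f_z(x)\prod_{j=1}^m\varphi_j(x_{J_j})\,d\mu^{\otimes n}(x),
\]
and let $B=\{\varphi\in H\colon\|\varphi_j\|_2\le\sqrt p\text{ for all }j\}$. (If $n=0$, then $H=\{0\}$ and $F_z=f(z)$.) It suffices to prove that
\begin{equation}\label{eq:goal}
\E\exp\Big(\sup_{\varphi\in B}\int F_z(\varphi)\,d(\xi-\mu)(z)\Big)\le e^{(\kappa+m/2)p}.
\end{equation}
Indeed, by monotone convergence \eqref{eq:goal} extends to $H_j=L_2(\XX^{J_j})$. Summing over the partitions and over $\pm f$ then gives $\E e^{N(Sf)}\le2|\PP_{[n]}|e^{(\kappa+n/2)p}$.

\smallskip\noindent\emph{Step 1: moments of the perturbed form.}
Let $G=(G_1,\ldots,G_m)$ be a standard Gaussian vector in $H$, independent of $\xi$, and let $\E_G$ denote integration in $G$. Fix $\varphi\in B$ and put $U_z=F_z(\varphi+G)$. For $A\subseteq[m]$ let $f^A$ be the function obtained by integrating $f$ against $\prod_{j\in A}\varphi_j(x_{J_j})$ in the variables of the blocks $J_j$, $j\in A$. Treating the remaining variables, if there are any, as a single block in the definition of $N$, we see that
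\[
\|f_z^A\|_2\le N(f_z)\le\delta,\qquad \sqrt p\,\|f^A\|_2\le N(f)\le\delta p.
\]
By multilinearity,
\[
U_z=\sum_{A\subseteq[m]}\Big\langle f_z^A,\bigotimes_{j\notin A}G_j\Big\rangle.
\]
The summands are orthogonal, since for any two of them some $G_j$ occurs in exactly one. By Bessel's inequality, the summand indexed by $A$ has second moment at most $\|f_z^A\|_2^2$. Therefore
\begin{equation}\label{eq:second}
\E_GU_z^2\le2^m\delta^2\le3^{-m},\qquad \int\E_GU_z^2\,d\mu(z)\le2^m\delta^2p\le p.
\end{equation}
Lemma \ref{le:four} and the first of these bounds give $\E_GU_z^4\le\E_GU_z^2$. Hence
\begin{equation}\label{eq:bias}
\E_G\psi(U_z)\ge\E_GU_z=F_z(\varphi)\qquad\text{for every }z.
\end{equation}

\smallskip\noindent\emph{Step 2: the shift.}
Define a random polynomial on $H$ by
\[
W(y)=\int\psi(F_z(y))\,d\xi(z)-\int\big(F_z(y)+\kappa F_z(y)^2\big)\,d\mu(z).
\]
By \eqref{eq:facts} and \eqref{eq:psi}, $\E e^{W(y)}\le1$ for each $y\in H$. So the random variable $Y=\E_Ge^{W(G)}$ satisfies $\E Y\le1$. For every $\varphi\in B$, a translation of the Gaussian density and Jensen's inequality give
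\[
Y=\E_G\exp\Big(W(\varphi+G)-\langle\varphi,G\rangle-\frac{\|\varphi\|_H^2}2\Big)\ge\exp\Big(\E_GW(\varphi+G)-\frac{mp}2\Big).
\]
Since $\xi$ is a nonnegative measure, \eqref{eq:bias} and \eqref{eq:second} yield
\[
\E_GW(\varphi+G)\ge\int F_z(\varphi)\,d(\xi-\mu)(z)-\kappa p.
\]
As $Y$ does not depend on $\varphi$, the exponential in \eqref{eq:goal} is at most $Ye^{(\kappa+m/2)p}$. Taking expectations proves \eqref{eq:goal}.
\end{proof}

A truncation turns this into an inequality of Rosenthal type.

\begin{prop}\label{prop:Ros}
For every bounded measurable $f\colon\XX\times\XX^n\to\R$,
\[
\E N(Sf)^p\le C_n^p\Big(N(f)^p+p^p\int N(f_z)^p\,d\mu(z)\Big).
\]
\end{prop}

\begin{proof}
Let $\delta=3^{-n}$ and $b(z)=N(f_z)$. By homogeneity it is enough to show that $\|N(Sf)\|_p\le C_np$ whenever $N(f)\le\delta p$ and $\int b^p\,d\mu\le\delta^p$. In this case the set $D=\{b>\delta\}$ has $\mu(D)\le1$. Put $f'(z,x)=\Ind{D^c}(z)f(z,x)$. By the triangle inequality,
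\[
N(Sf)\le N(Sf')+\int_Db\,d\mu+\int_Db\,d\xi.
\]
We have $N(f')\le N(f)$, because the indicator can be absorbed into the test function which depends on $z$. So Lemma \ref{le:key} applies to $f'$, and the inequality $s^p\le p^pe^s$, $s\ge0$, gives $\|N(Sf')\|_p\le C_np$. The second term is at most $1$ by H\"older's inequality. For the third, H\"older's inequality and the Mecke equation give
\[
\E\Big(\int_Db\,d\xi\Big)^p\le\E\Big[\xi(D)^{p-1}\int_Db^p\,d\xi\Big]=\E(\xi(D)+1)^{p-1}\int_Db^p\,d\mu\le p^p\,\E e^{\xi(D)+1}\le e^ep^p.\qedhere
\]
\end{proof}

\subsection{Proof of the exponential inequalities}\label{sec:iteration}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
By Doob's inequality it suffices to bound $\|I_T^{(d)}(g)\|_p$. Assume first that $\lambda$ is finite and $g$ is bounded, and take $\mu,\xi_1,\ldots,\xi_d$ as in Lemma \ref{le:colour}. Define random bounded functions $h_j$ on $\XX^j$ by
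\[
h_d=g,\qquad h_{j-1}=\int h_j(\cdot,x_j)\,d(\xi_j-\mu)(x_j),
\]
so that $h_j$ is independent of $\xi_j$ and $h_0=Z(g)$. Let
\[
M_j=\sum_{K\subseteq[j]}p^{p|K|}\,\E\int_{\XX^K}N\big(h_j(x_K,\cdot)\big)^p\,d\mu^{\otimes|K|}(x_K).
\]
For $K\subseteq[j-1]$ and fixed $x_K$, apply Proposition \ref{prop:Ros} to $f=h_j(x_K,\cdot)$, with $z=x_j$ and conditionally on $\xi_{j+1},\ldots,\xi_d$. After integration in $x_K$, this bounds the term of $M_{j-1}$ indexed by $K$ by $C_d^p$ times the sum of the terms of $M_j$ indexed by $K$ and by $K\cup\{j\}$. Thus $M_{j-1}\le C_d^pM_j$, and so
\[
\E|Z(g)|^p=M_0\le C_d^pM_d.
\]
Since $g$ is symmetric and $\mu=T\lambda/d$,
\[
M_d=\sum_{k=0}^d\binom dk\Big(\frac Td\Big)^k\int_{\XX^k}\max_{\JJ\in\PP_{\{k+1,\ldots,d\}}}\Big(p^{k+|\JJ|/2}\Big(\frac Td\Big)^{(d-k)/2}\|g\|_\JJ\Big)^p\,d\lambda^{\otimes k}.
\]
Together with Lemma \ref{le:colour}, this proves \eqref{eq:Lp}.

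In the general case we may assume that the right-hand side of \eqref{eq:Lp} is finite. In particular, $x_{[k]}\mapsto\|g(x_{[k]},\cdot)\|_2$ belongs to $L_p(\XX^k)$ for each $k$. For $\JJ\in\PP_{\{k+1,\ldots,d\}}$ we have
\[
\|g-g^{[r]}\|_\JJ\le\|(g-g^{[r]})(x_{[k]},\cdot)\|_2\le\|g(x_{[k]},\cdot)\|_2,
\]
and the middle term tends to zero almost everywhere as $r\to\infty$. By dominated convergence, $\|\|g-g^{[r]}\|_\JJ\|_p\to0$. The estimate for $g$ now follows from that for $g^{[r]}$ and \eqref{eq:Fatou}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $g\ne0$ and that all the norms in the statement are finite. For $p>0$ let $R(p)$ be the largest term of the double sum in (i). The term with $k=0$ and one block shows that $T^{d/2}\|g\|_2\le R(p)$ for $p\ge2$.

Fix $p\ge2$, $k\ge1$ and $\JJ\in\PP_{\{k+1,\ldots,d\}}$, and put $\rho=p^{k+|\JJ|/2}T^{(d-k)/2}\|g\|_\JJ$. Almost everywhere on $\XX^k$ we have $\rho\le R(p)$ and $\rho\le p^dT^{(d-k)/2}\|g(x_{[k]},\cdot)\|_2$. Hence
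\[
T^k\int\rho^p\,d\lambda^{\otimes k}\le R(p)^{p-2}\,T^k\int\rho^2\,d\lambda^{\otimes k}\le R(p)^{p-2}p^{2d}\,T^d\|g\|_2^2\le p^{2d}R(p)^p.
\]
As $p^{2/p}\le e$, every term of the sum in \eqref{eq:Lp} is at most $e^dR(p)$; for $k=0$ this is trivial. Therefore
\begin{equation}\label{eq:R}
\Big\|\sup_{t\le T}|I_t^{(d)}(g)|\Big\|_p\le LR(p),\qquad p\ge2,
\end{equation}
with $L\ge1$ depending only on $d$. This proves (i).

Let $q$ be the double minimum in (ii), so that $R(q)=u$, and take $p=q/(eL)^2$. All the exponents $k+|\JJ|/2$ are at least $1/2$, so $R(p)\le u/(eL)$. If $p\ge2$, then by \eqref{eq:R} and Markov's inequality the probability in (ii) is at most $e^{-p}$. If $p<2$, then $2e^{-p/3}>1$. In both cases (ii) holds with $c_d=1/(3e^2L^2)$.
\end{proof}

\subsection{Proof of the law of the iterated logarithm}\label{sec:LIL}

We need a polynomial tail estimate from \cite{AK}, which also follows quickly from the colouring.

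\begin{lemma}\label{le:L1}
Let $h\in L_2(\XX^d)$, $K\subseteq[d]$ and $k=|K|$. For $T,u>0$,
\[
\p\Big(\sup_{t\le T}|I_t^{(d)}(h)|\ge u\Big)\le\frac{C_d}u\,T^{(d+k)/2}\int_{\XX^K}\|h(x_K,\cdot)\|_2\,d\lambda^{\otimes k}(x_K).
\]
\end{lemma}

\begin{proof}
By Doob's weak type inequality, \eqref{eq:Fatou} and Lemma \ref{le:colour}, it suffices to estimate $\E|Z(h)|$ for finite $\lambda$ and bounded $h$. Let $Q(x_K)$ be the integral of $h(x_K,\cdot)$ with respect to $\bigotimes_{j\notin K}(\xi_j-\mu)$. It is independent of $(\xi_j)_{j\in K}$, and $\E Q(x_K)^2=(T/d)^{d-k}\|h(x_K,\cdot)\|_2^2$. The claim follows from
\[
\E|Z(h)|\le\E\int|Q|\,d\bigotimes_{j\in K}(\xi_j+\mu)\le2^k\int(\E Q^2)^{1/2}\,d\mu^{\otimes k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LIL}]
To prove \eqref{eq:bLIL}, assume that $\|g\|_2=1$ and put $v_K(x_K)=\|g(x_K,\cdot)\|_2$. For $n\ge3$ let $T_n=2^n$, $p_n=2\log n$, $s_n=T_n/p_n$, $u_n=(p_nT_n)^{d/2}$ and
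\[
A_n=\{x\in\XX^d\colon\ v_K(x_K)\le s_n^{|K|/2}\text{ for all nonempty }K\subseteq[d]\}.
\]
The kernel $g\Ind{A_n}$ is symmetric, and $\|\|g\Ind{A_n}\|_\JJ\|_\infty\le s_n^{k/2}$ for $0\le k\le d$ and $\JJ\in\PP_{\{k+1,\ldots,d\}}$. For this kernel and $T=T_n$ we thus have $R(p_n)\le u_n$, and \eqref{eq:R} gives
\[
\p\Big(\sup_{t\le T_n}|I_t^{(d)}(g\Ind{A_n})|\ge eLu_n\Big)\le e^{-p_n}=n^{-2}.
\]
Write $g\Ind{A_n^c}=\sum_{K\ne\emptyset}g_{n,K}$ with $|g_{n,K}|\le|g|\ind{v_K>s_n^{k/2}}$, where $k=|K|$. Since $s_{n+1}/s_n\ge3/2$, Lemma \ref{le:L1} gives
\begin{align*}
\sum_{n\ge3}\p\Big(\sup_{t\le T_n}|I_t^{(d)}(g_{n,K})|\ge u_n\Big)&\le C_d\int v_K\sum_{n\ge3}s_n^{k/2}\ind{s_n^{k/2}<v_K}\,d\lambda^{\otimes k}\\
&\le C_d\int v_K^2\,d\lambda^{\otimes k}<\infty.
\end{align*}
For large $n$ we have $u_n\le C_da_t^d$ on $[T_{n-1},T_n]$, so \eqref{eq:bLIL} follows from the Borel--Cantelli lemma. By symmetrization it also holds for non-symmetric kernels.

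We turn to the limit set. Let $f_0,\ldots,f_n$ be integrable simple functions on $\XX$, and put $f=f_1\otimes\cdots\otimes f_n$ and $f^i=\bigotimes_{j\in[n]\setminus\{i\}}f_j$. The classical product formula (see \cite{La}) states that
\[
I_t^{(1)}(f_0)I_t^{(n)}(f)=I_t^{(n+1)}(f_0\otimes f)+\sum_{i=1}^n\Big(I_t^{(n)}\big((f_0f_i)\otimes f^i\big)+t\langle f_0,f_i\rangle I_t^{(n-1)}(f^i)\Big),
\]
where $I_t^{(0)}(1)=1$. By right-continuity it holds almost surely for all $t$ at once. By \eqref{eq:bLIL}, the sum over $i$ is $O(a_t^n+ta_t^{n-1})=o(a_t^{n+1})$. Induction shows that almost surely
\begin{equation}\label{eq:product}
I_t^{(d)}(f_1\otimes\cdots\otimes f_d)=I_t^{(1)}(f_1)\cdots I_t^{(1)}(f_d)+o(a_t^d).
\end{equation}

Choose finite-dimensional spaces $H_1\subseteq H_2\subseteq\cdots$ of integrable simple functions whose union is dense in $L_2(\XX)$. Let $P_r$ be the orthogonal projection onto $H_r$ and $g_r=P_r^{\otimes d}g$. Then $g_r\to g$ in $L_2$ and $\Phi_{g_r}=\Phi_g\circ P_r$. Fix $r$ and an orthonormal basis $(e_i)$ of $H_r$. The process $V_t=\sum_iI_t^{(1)}(e_i)e_i$ is a centered L\'evy process in $H_r$ with covariance $t\,\mathrm{Id}$. By the classical finite-dimensional Law of the Iterated Logarithm, almost surely $V_t/a_t$ stays bounded as $t\to\infty$ and its limit set is the unit ball of $H_r$. (See \cite[Chapter 8]{LT} for integer $t$. The oscillations of $V$ on $[n,n+1]$ are i.i.d.\ and square integrable, hence $o(\sqrt n)$.) By \eqref{eq:product} and linearity,
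\[
a_t^{-d}I_t^{(d)}(g_r)=\Phi_{g_r}(V_t/a_t)+o(1),
\]
so the limit set for $g_r$ is almost surely $\mathcal K_{g_r}$.

On the unit ball of $L_2(\XX)$ we have $|\Phi_g-\Phi_{g_r}|\le\|g-g_r\|_2$. Hence $\mathcal K_{g_r}\to\mathcal K_g$ in the Hausdorff distance. Moreover, $\Phi_g$ is weakly continuous on the ball, as a uniform limit of such functions, so $\mathcal K_g$ is compact. By \eqref{eq:bLIL} applied to $g-g_r$, almost surely for every $r$ the limit set of $a_t^{-d}I_t^{(d)}(g)$ is within Hausdorff distance $C_d\|g-g_r\|_2$ of $\mathcal K_{g_r}$. Being closed, it equals $\mathcal K_g$.
\end{proof}

\end{document}
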